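\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}

\title{Vertex Integrity and Component Order Connectivity\\ in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many vulnerability measures of an $n$-vertex graph $G$ optimize, over all $2^n$ vertex sets $X$, a function of the sizes of the components of $G-X$. We show that all such measures can be computed in subexponential time. Writing $T(n)=2^{O(n/(\log n)^{1/2500})}$, we prove that on arbitrary graphs:
\begin{enumerate}[(1)]
\item \textsc{Weighted Vertex Integrity} and \textsc{Weighted Component Order Connectivity} can be solved in time $T(n)$, for all parameter values and for weights up to $2^{n^{1-\delta}}$, where $\delta>0$ is fixed;
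\item in time $T(n)$ one can count, for every multiset of integers, the sets $X$ for which it is the multiset of component orders of $G-X$;
\item consequently, toughness, scattering number and tenacity can be computed, and the critical node problem can be solved, in time $T(n)$.
\end{enumerate}
The algorithms are deterministic. They build on an idea from the recently reported refutations of the Exponential Time Hypothesis, but the proofs are self-contained and assume no result from that work. The question of Drange, Dregi and van 't Hof whether integrity at most $p$ can be recognized in time $c^pn^{O(1)}$ remains open.
\end{abstract}

\section{Introduction}

A vulnerability measure compares the effort of an attack on a graph with the damage it does. The attack is a set $X$ of deleted vertices, and the damage is read off from the components of $G-X$. We write $n(G-X)$ for the order of a largest component and $c(G-X)$ for the number of components.

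The \emph{vertex integrity} of $G$, due to Barefoot, Entringer and Swart~\cite{BES}, is the minimum of $|X|+n(G-X)$. Deciding whether it is at most $p$ is NP-complete~\cite{CEF} and fixed-parameter tractable in $p$~\cite{FS}. Drange, Dregi and van 't Hof~\cite{DDH} solved the weighted problem in time $O(p^{p+1}n)$. They also studied \textsc{Weighted Component Order Connectivity}, in which $X$ and the remaining components have separate weight bounds $k$ and $\ell$, and solved it in time $2^{O(k\log\ell)}n$. Later work gave smaller kernels~\cite{Casel} and algorithms for structural parameters~\cite{Gima,Hanaka}. These results concern small parameters. Yet the integrity of an expander is linear in $n$, and for general graphs we know of no algorithm that improves on the $2^nn^{O(1)}$ time needed to try every $X$. The same holds for toughness~\cite{Chv}, scattering number~\cite{Jung}, tenacity~\cite{CMS} and the critical node problem~\cite{ACEP}, whose definitions appear in Table~\ref{tab}.

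Until recently, time $2^{o(n)}$ was considered impossible for such problems. Component order connectivity with $\ell=1$ is \textsc{Vertex Cover}, so this running time contradicts the Exponential Time Hypothesis (ETH)~\cite{IPZ}. In 2026, manuscripts of OpenAI~\cite{Ope} and Anthropic~\cite{Ant} reported that the ETH is false. The first of them evaluates a tensor network with $\sigma$ Boolean wires and maximum degree at most $\sigma^{9/10}$ in time $2^{O(\sigma/\sqrt{\log\sigma})}$; see~\cite{SS} for the statement. Subexponential algorithms have since been derived for several problems, including Hamiltonicity and covering by sets of bounded size~\cite{ALSX,KKN}. The work closest to ours is by Kundu et al.~\cite{KPSXZ}. Their results on $d$-\textsc{Hitting Set} give a subexponential algorithm for unweighted component order connectivity when $\ell$ is a \emph{constant}.

Vertex integrity does not reduce to these results in any evident way. An optimal solution may leave $n^{1/3}$ components with about $n^{2/3}$ vertices each. The natural certificate gives every vertex the name of its component. This takes $\Theta(n\log n)$ bits, so a saving of $\sqrt{\log n}$ in the exponent does not even recover brute force. Moreover, the graph may have quadratically many edges.

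\medskip\noindent{\bf Our Contribution.}
Our main result, Theorem~\ref{t-main} in Section~\ref{s-sum}, evaluates sums of the form
\[
\sum_{X\subseteq V(G)}\ \prod_{C\text{ a component of }G-X}F(C)
\]
in time $T(n)=2^{O(n/(\log n)^{1/2500})}$. The function $F$ is essentially arbitrary on components with at most $n^{1-\delta}$ vertices. On larger components, it may be any function of the weight. In Section~\ref{s-app} we deduce that the two weighted problems of~\cite{DDH} can be solved in time $T(n)$. We also determine, with multiplicities, all the multisets of component orders that vertex deletion can produce. This covers every measure in Table~\ref{tab} at once. We have not optimized the constant $1/2500$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|}
\hline
measure & objective & condition on $X$\\
\hline
vertex integrity & $\min\ |X|+n(G-X)$ & none\\
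component order connectivity & $\min\ |X|$ & $n(G-X)\le\ell$\\
toughness & $\min\ |X|/c(G-X)$ & $c(G-X)\ge2$\\
scattering number & $\max\ c(G-X)-|X|$ & $c(G-X)\ge2$\\
tenacity & $\min\ (|X|+n(G-X))/c(G-X)$ & $c(G-X)\ge2$\\
critical node problem & $\min\ \sum_C\binom{|C|}{2}$ & $|X|\le k$\\
\hline
\end{tabular}
\caption{Some measures that we compute in time $T(n)$ on all graphs.}
\label{tab}
\end{table}

The idea of the proof is to avoid naming components. We pack them into $K$ classes, where $K$ grows slowly with $n$. Each class is sent to a \emph{checker} that handles its $O(n/K)$ vertices by brute force. Sending the classes in the obvious way takes about $\log K$ bits per vertex, which is more than the network techniques can save. But once the graph has been sparsified, a union of connected sets can be described layer by layer with only $O(\log\log K)$ bits per vertex. The main point is that each small part of the graph can produce its share of this description \emph{locally}. We can therefore shrink the resulting network in two stages. The first stage compresses the many wires inside the graph and leaves the wires to the checkers untouched. The second stage compresses what remains.

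Several ingredients are borrowed. The shrinking step in Section~\ref{s-net} follows the rectangle argument used to refute the ETH, as presented in~\cite{Ring}. The uniform normal form, the pairing of diagonals in a grid, and the constant $12$ all appear there. We give a full proof because we need a version that acts on part of a network. Our sparsification is a branching argument in the style of~\cite{IPZ,KW}; containers are also used in~\cite{KKN}. The scarcity of connected sets in sparse graphs was exploited by Bj\"orklund et al.~\cite{BHKK}, and our local descriptions resemble distributed source coding~\cite{SW}.

\section{Preliminaries}

Graphs are finite and simple, and logarithms are binary. We identify $V=V(G)$ with $\{1,\dots,n\}$ and a component with its vertex set. The set of components of $G$ is $\cc(G)$. The \emph{root} of a component is its smallest vertex. For a weight function $w$ we put $w(S)=\sum_{v\in S}w(v)$. We study the following problems from~\cite{DDH}.

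\medskip
\indent\textsc{Weighted Vertex Integrity} (wVI)\\
\indent\emph{Instance:} A graph $G$, nonnegative integer vertex weights $w$, and an integer $p$.\\
\indent\emph{Question:} Does some $X\subseteq V$ satisfy $w(X)+\max_{C\in\cc(G-X)}w(C)\le p$?

\medskip
\indent\textsc{Weighted Component Order Connectivity} (wCOC)\\
\indent\emph{Instance:} A graph $G$, nonnegative integer vertex weights $w$, and integers $k,\ell$.\\
\indent\emph{Question:} Does some $X\subseteq V$ satisfy $w(X)\le k$ and $w(C)\le\ell$ for all $C\in\cc(G-X)$?

\medskip
\noindent The maximum over an empty set is $0$.

We use two standard inequalities. If $\sum c_i\le c$ and $\sum t_i\le t$, where $0<t\le c$ and the $t_i\le c_i$ are nonnegative integers, then
\begin{equation}\label{e-binom}
\prod_i\binom{c_i}{t_i}\le\sum_{j\le t}\binom{\lfloor c\rfloor}{j}\le(ec/t)^t .
\end{equation}
McDiarmid's inequality~\cite{McD} concerns a function $Y$ of $m$ independent random variables. If changing one variable changes $Y$ by at most $a$, then $\Pr[Y\ge\mathbb EY+t]\le\exp(-2t^2/(ma^2))$.

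A \emph{network} $\cN$ is a loopless multigraph whose vertices and edges we call \emph{nodes} and \emph{wires}. Each wire is a Boolean variable. Each node has a \emph{table}, which assigns a number to every assignment of its incident wires. The \emph{value} $\val(\cN)$ is the sum, over all assignments of the wires, of the product of the selected table entries. We can add a wire without changing the value by making the tables at its ends vanish unless the wire is $0$. We call this \emph{padding}.

All table entries are dyadic rationals. A number $z$ has \emph{length} at most $L$ if $|z|\le2^L$ and $2^Lz$ is an integer.

\section{Shrinking Networks}\label{s-net}

Throughout the paper, $\rho=0.95$. Given a set $\cC$ of nodes, we call a wire \emph{internal} if both of its ends are in $\cC$, and \emph{external} if exactly one is. To \emph{merge $\cC$ into $q$ nodes} means to split $\cC$ into $q$ groups of equal size and to replace each group by one node that takes over its external wires. The new nodes get new tables and new internal wires. The rest of the network is unchanged. In this section, $L\ge2$ bounds the length of the table entries in $\cC$, and running times do not include copying the rest of the network.

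\begin{lemma}\label{l-round}
Let $q\ge2^{15}$ and $\lambda\ge1$. Let $\cC$ consist of $q^4$ nodes of a network $\cN$, any two of which are joined by exactly $\lambda$ wires, and each of which has at most $E$ external wires. Then $\val(\cN)$ is a linear combination of the values of at most $(\lambda q^4)^{q^4}$ networks. Each is obtained by merging $\cC$ into $q$ nodes, any two of which are joined by exactly $\lfloor\rho\lambda q^6\rfloor$ wires. Each network and its coefficient can be computed in time $q^{O(q)}2^{O(\lambda q^7+q^3E)}L^{O(1)}$, and the new numbers have length at most $q^3L+O(\lambda q^8)$.
\end{lemma}

\begin{proof}
Put $s=q^2$ and arrange $\cC$ in an $s\times s$ grid. Two rows and two columns determine a rectangle. Number its corners $1,2,3,4$ cyclically, with $1,2$ in one row and $3,4$ in the other. Pair the $\lambda$ wires between $1$ and $3$ with the $\lambda$ wires between $2$ and $4$, and call each pair a \emph{crossing}. Every pair of rows has $m_0=\lambda\binom s2$ crossings, and there are $m=\binom s2m_0$ crossings in all.

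Replace the two wires of a crossing by four variables $a_1,\dots,a_4$, one at each corner, with weight $[a_1=a_3][a_2=a_4]$. For bits $a,c$ we have $[a=c]=((1-c)-a)(1-2c)$. So after negating $a_3$ and $a_4$ and absorbing signs into the tables, we may take the weight to be
\[
(a_3-a_1)(a_4-a_2)=h+v,\qquad\text{where}\quad h=(a_2-a_1)(a_4-a_3),\quad v=(a_4-a_1)(a_3-a_2).
\]
Direct expansion gives
\begin{align}
t:=v+h/2&=a_1a_2+a_3a_4-\tfrac12(a_1+a_2)(a_3+a_4),\label{e-row}\\
h+v/2&=-a_1a_4-a_2a_3+\tfrac12(a_1+a_4)(a_2+a_3).\label{e-col}
\end{align}
Thus $h$ is a product of a function of one row and a function of the other, and $t$ is a sum of three such products. The same holds for $v$ and $h+v/2$ with respect to the two columns.

Expand the product of $h+v$ over all $m$ crossings. We treat the terms with at most $m/2$ factors $v$. The other terms have fewer than $m/2$ factors $h$, and are treated in the same way using columns and~\eqref{e-col}. Substituting $v=t-h/2$, the sum of our terms becomes
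\[
\sum_{|I|\le m/2}\gamma_{|I|}\prod_{I}t\prod_{\overline I}h,\qquad
\gamma_i=\sum_{j=i}^{\lfloor m/2\rfloor}\binom{m-i}{j-i}\bigl(-\tfrac12\bigr)^{j-i},
\]
where $I$ ranges over sets of crossings. For each pair $y,y'$ of rows, fix the number $i_{yy'}$ of its crossings that lie in $I$. This fixes $\gamma_{|I|}$. Counting both rows and columns, there are at most $2(m_0+1)^{\binom s2}\le(\lambda q^4)^{q^4}$ cases. Each case will give one network.

In a given case, the pair $y,y'$ has $\binom{m_0}{i_{yy'}}3^{i_{yy'}}$ \emph{options}. An option consists of the crossings of this pair in $I$, together with one of the three products in~\eqref{e-row} for each of them. Encode the option on new wires between the two rows, giving weight $0$ to unused codes. Once all options are fixed, the weight of the crossings is a product of functions of single rows. We may therefore regard each row as one node. Including the $s\lambda$ old wires that run within columns, rows $y$ and $y'$ are joined by
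\[
b_{yy'}=\Bigl\lceil\log\Bigl(\tbinom{m_0}{i_{yy'}}3^{i_{yy'}}\Bigr)\Bigr\rceil+s\lambda\le2m_0+s\lambda=\lambda s^2
\]
wires. The product of the numbers of options is at most $2^m3^{m/2}=12^{m/2}$. Since $\frac14\log12<0.897$, the average of $b_{yy'}$ over all pairs is at most $0.897\lambda s^2+s\lambda+1\le0.9\lambda s^2$.

It remains to make the wires uniform again. Split the $s=q^2$ rows into $q$ bundles of $q$ rows. Independently for each bundle, distribute its rows over $q$ groups, one row per group, by a uniformly random cyclic shift. Let $Y$ be the number of wires between two given groups. Pairs of rows from different bundles contribute at most $0.9q^2\lambda s^2$ in expectation, and pairs from the same bundle contribute at most $q\lambda s^2$. One shift changes $Y$ by at most $2q\lambda s^2$. By McDiarmid's inequality, $Y$ exceeds its mean by $0.04q^2\lambda s^2$ with probability at most $e^{-0.0008q}<q^{-2}$. Hence for some choice of shifts, every two groups are joined by at most $(0.94+1/q)\lambda q^6\le\rho\lambda q^6$ wires. We find such shifts by trying all $q^q$ choices. We then turn each group into a node and pad.

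The table of a group is computed by enumerating its $O(\lambda q^7+q^3E)$ old and new variables. An entry is a sum of $2^{O(\lambda q^7)}$ products, each consisting of $q^3$ old entries and $O(\lambda q^7)$ numbers of constant length. The coefficients $\gamma_i$ have length at most $m$. This gives the stated bounds.
\end{proof}

\begin{lemma}\label{l-shrink}
Let $q\ge2^{15}$, $r\ge1$, $N=q^{4^r}$ and $B\ge N^2$. Let $\cC$ consist of $N$ nodes of a network $\cN$, each with at most $B$ internal and at most $E$ external wires. Then $\val(\cN)$ is a linear combination of the values of at most $(5NB)^{2N}$ networks. Each is obtained by merging $\cC$ into $q$ nodes, each of which has at most $5\rho^rNB/q$ internal and at most $NE/q$ external wires. The combination can be computed in time
\[
(NB)^{O(N)}\,2^{O(\rho^rNB/q+NE/q)}\,L^{O(1)},
\]
and the new numbers have length at most $L\,(NB)^{O(1)}$.
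\end{lemma}

\begin{proof}
We first spread the internal wires by two-hop routing~\cite{Val}. If $u,v\in\cC$ are joined by $m_{uv}$ wires, assign at most $\lceil m_{uv}/N\rceil$ of them to each node $x\in\cC$. When $x\notin\{u,v\}$, replace an assigned wire by wires $ux$ and $xv$, and let the table of $x$ force them to be equal. Now any two nodes are joined by at most $2(B/N+N)\le4B/N$ wires. Pad this to $\lambda_0=\lceil4B/N\rceil\le5B/N$. The new tables have at most $2^{5B+E}$ entries, which is within the time bound because $N/q\ge\rho^{-r}$.

Now apply Lemma~\ref{l-round} for $r$ rounds to every network produced. After $i$ rounds there are $N_i=q^{4^{r-i}}$ nodes, pairwise joined by $\lambda_i$ wires, and
\[
\lambda_iN_i^2\le\rho^i\lambda_0N^2\le5\rho^iNB .
\]
Each of these nodes has at most $NE/N_i$ external wires. For $i=r$ this gives the claimed numbers of wires. The number of networks is at most $\prod_{i<r}(\lambda_iN_i)^{N_i}\le(5NB)^{2N}$.

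In round $i+1$, the exponent $\lambda q^7+q^3E$ of Lemma~\ref{l-round} is at most $(\lambda_iN_i^2+NE)/N_{i+1}$. Since $N_{i+1}\ge q\rho^{-(r-i-1)}$, this is at most $5\rho^{r-1}NB/q+NE/q$. Finally, the factors by which the rounds multiply the length of an entry have product at most $N$, and each round adds $O(NB)$ to it.
\end{proof}

\section{Summing over Components}\label{s-sum}

\begin{theorem}\label{t-main}
Fix $\delta>0$. Let $G$ be an $n$-vertex graph with positive integer vertex weights $w$ of size $2^{O(n^{1-\delta})}$. Let $F$ and $f$ be integer-valued functions, on nonempty vertex sets and on $\{1,\dots,w(V)\}$ respectively, that can be evaluated in time $2^{O(n^{1-\delta})}$. Suppose that $F(C)=f(w(C))$ whenever $|C|>n^{1-\delta}$. Then
\[
Z=\sum_{X\subseteq V}\ \prod_{C\in\cc(G-X)}F(C)
\]
can be computed deterministically in time $2^{O(n/(\log n)^{1/2500})}$.
\end{theorem}

The proof takes up this section. We may assume that $\delta\le1/2$ and that $n$ is sufficiently large. Put
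\[
K=2^{15\cdot4^r-1},\qquad D=16^r,\qquad M=K^{4^{82r}},
\]
where $r\ge1$ is the largest integer for which $M\le n^{1/10}$. Then $4^{83r}=\Theta(\log n)$, and hence $K=n^{o(1)}$. As $\log(1/\rho)/(83\log4)>0.00044$, we also have
\begin{equation}\label{e-rate}
r\rho^r=O\bigl((\log n)^{-1/2500}\bigr).
\end{equation}
It thus suffices to achieve time $2^{O(r\rho^rn)}$. This bound absorbs any factor $2^{O(n^{1-\delta/2})}$.

\subsection*{Labelings}

A component is \emph{small} if it has at most $n/K$ vertices, and \emph{big} otherwise. There are fewer than $K$ big components, and each satisfies $F(C)=f(w(C))$. Introduce variables $x=(x_1,\dots,x_K)$, put $p_s(x)=x_1^s+\dots+x_K^s$, and define
\[
P(x)=\sum_{X\subseteq V}\ \prod_{\substack{C\in\cc(G-X)\\ C\text{ small}}}F(C)\prod_{\substack{C\in\cc(G-X)\\ C\text{ big}}}p_{w(C)}(x).
\]

\begin{lemma}\label{l-interpolate}
The number $Z$ can be computed in time $2^{O(Kn^{1-\delta})}$ from the values of $P$ on $\{0,\dots,w(V)\}^K$.
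\end{lemma}

\begin{proof}
The degree of $P$ is at most $w(V)$, so interpolation gives its coefficients. Grouping the sets $X$ by the weights of their big components, we have $P=\sum_\mu a_\mu p_\mu$ and $Z=\sum_\mu a_\mu\prod_if(\mu_i)$. Here $\mu$ ranges over the multisets of fewer than $K$ positive integers with sum at most $w(V)$, and $p_\mu=\prod_ip_{\mu_i}$.

The monomial $x_1^{\mu_1}x_2^{\mu_2}\cdots$ has a positive coefficient in $p_\mu$. It occurs in no other $p_\nu$ unless $\nu$ has more elements than $\mu$. So we can determine the $a_\mu$ in order of decreasing number of elements. Each $p_\nu$ can be expanded in at most $K^K$ terms.
\end{proof}

From now on, $x$ is a fixed point of this grid. A \emph{labeling} is a map $\varphi:V\to\{0,\dots,2K\}$, and we write $S_j=\varphi^{-1}(j)$. Label $0$ stands for deletion. Labels $1,\dots,K$ are \emph{light}, and labels $K+1,\dots,2K$ are \emph{heavy}. The labeling is \emph{proper} if no edge joins two different nonzero labels. In that case every component of $G-S_0$ has a single label, and we call the component light or heavy accordingly.

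For a proper labeling, let $m(v)$ be the total order of the light components whose root is smaller than $v$. The sets
\begin{equation}\label{e-int}
B_j=\{v:\ (j-1)(n+1)/K\le m(v)<j(n+1)/K\},\qquad j=1,\dots,K,
\end{equation}
are consecutive, possibly empty, intervals that partition $V$. The labeling is \emph{admissible} if every light component is small and carries the label $j$ for which its root lies in $B_j$. In an admissible labeling, the components with light label $j$, apart from the one with the largest root, have total order less than $(n+1)/K$. Hence
\begin{equation}\label{e-class}
|S_j|\le3n/K\qquad\text{for every light label }j.
\end{equation}
The \emph{contribution} of an admissible labeling is
\begin{equation}\label{e-contr}
\prod_{i=1}^Kx_i^{w(S_{K+i})}\prod_{C\text{ light}}\bigl(F(C)-p_{w(C)}(x)\bigr).
\end{equation}

An admissible labeling is specified uniquely by $X=S_0$ and by one choice for each component of $G-X$: a heavy label or, if the component is small, the option of being light. The choices for $C$ add up to $F(C)$ if $C$ is small, and to $p_{w(C)}(x)$ if it is big. Therefore \emph{$P(x)$ is the sum of the contributions of all admissible labelings.}

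\subsection*{Sparsification}

A \emph{list assignment} $\Lambda$ gives each vertex $v$ a set $\Lambda(v)$ of labels. A labeling \emph{respects} it if $\varphi(v)\in\Lambda(v)$ for all $v$. The \emph{conflict graph} $H$ of $\Lambda$ has vertex set $V$. It contains the edge $uv$ of $G$ if there are different nonzero labels $i\in\Lambda(u)$ and $j\in\Lambda(v)$. To verify that a labeling respecting $\Lambda$ is proper, it suffices to inspect the edges of $H$.

\begin{lemma}\label{l-sparse}
In time $2^{O(n/4^r)}$ we can compute a family of list assignments such that every proper labeling respects exactly one of them, and each has a conflict graph of maximum degree less than $2D$.
\end{lemma}

\begin{proof}
Start with full lists. Suppose that there are a vertex $v$ and a nonzero label $j\in\Lambda(v)$ such that at least $D$ neighbors $u$ of $v$ have $\Lambda(u)\not\subseteq\{0,j\}$. We then branch. The \emph{negative} branch removes $j$ from $\Lambda(v)$. The \emph{positive} branch sets $\Lambda(v)=\{j\}$ and intersects the list of each neighbor of $v$ with $\{0,j\}$. Every proper labeling that respects the old lists survives in exactly one branch.

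Such an intersection can shrink a given list at most twice, since the list is then contained in $\{0\}$. So a path in the search tree has at most $2n/D$ positive steps, and it has at most $2Kn$ negative steps. By~\eqref{e-binom}, the tree has at most $(5KD)^{2n/D}=2^{O(n/4^r)}$ leaves. We output the lists at the leaves.

Consider a vertex $v$ at a leaf. If $\Lambda(v)$ has no nonzero label, then $v$ is isolated in $H$. If its only nonzero label is $j$, then each neighbor $u$ in $H$ has $\Lambda(u)\not\subseteq\{0,j\}$, so there are fewer than $D$ of them. If it has two nonzero labels, then each neighbor in $H$ has this property for at least one of the two, so there are fewer than $2D$.
\end{proof}

Fix one list assignment $\Lambda$ from the family, with conflict graph $H$. For a light label $j$, let $A_j$ be the set of vertices whose list has $j$ as its only nonzero label. These sets are pairwise disjoint. Also fix a partition of $V$ into $M$ \emph{cells} $V_1,\dots,V_M$, each with at most $\lceil n/M\rceil$ vertices.

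\subsection*{Describing the light classes}

Let $\varphi$ be an admissible labeling that respects $\Lambda$. For each light label $j$, we now describe $S_j$ by one bit string per cell.

Call $j$ \emph{crowded} if $|A_j\cup B_j|>Dn/K$. Put $U_j=\emptyset$ if $j$ is crowded, and $U_j=A_j\cup B_j$ otherwise. For a set $S\subseteq V$, define $Y_j(S)$ as follows. If $j$ is crowded, then $Y_j(S)=S$. Otherwise, start with the empty set and scan $S$ in increasing order. Add a vertex whenever its distance in $H[S]$ from $U_j\cap S$ and from all previously added vertices exceeds $D$.

Put $Y_j=Y_j(S_j)$, and call $Z_j=U_j\cup Y_j$ the set of \emph{seeds}. Let $S_j^d$ be the set of vertices at distance exactly $d$ from $Z_j\cap S_j$ in $H[S_j]$. By construction, the \emph{layers} $S_j^0,\dots,S_j^D$ partition $S_j$. Define the sets of \emph{candidates} by
\begin{equation}\label{e-cand}
R_j^0=Z_j,\qquad R_j^d=\{v\in V:\ v\text{ has a neighbor in }S_j^{d-1}\text{ in the graph }H\}\quad(1\le d\le D).
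\end{equation}
Then $S_j^d\subseteq R_j^d$. For each cell $V_a$, we form a bit string $\sigma_{a,j}$. For $d=0,\dots,D$ in turn, go through $R_j^d\cap V_a$ in increasing order, and write $1$ for a vertex in $S_j^d$ and $0$ for any other vertex. Let $c_{a,j}$ be the length of this string, and let $t_{a,j}$ be its number of ones.

The \emph{plan} of $\varphi$ consists of the intervals $B_j$, the sets $Y_j$, and the numbers $c_{a,j}$ and $t_{a,j}$. An arbitrary collection of data of this form is a \emph{legal plan} if the $B_j$ are consecutive intervals partitioning $V$, the $Y_j$ are disjoint and have total size at most $8n/D$, all $0\le t_{a,j}\le c_{a,j}$, and
\begin{align}
\textstyle\sum_at_{a,j}&\le3n/K,&\textstyle\sum_ac_{a,j}&\le10Dn/K&&\text{for all }j,\label{e-legalj}\\
\textstyle\sum_jt_{a,j}&\le\lceil n/M\rceil,&\textstyle\sum_jc_{a,j}&\le5D\lceil n/M\rceil&&\text{for all }a.\label{e-legala}
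\end{align}

\begin{lemma}\label{l-plan}
The plan of every admissible labeling that respects $\Lambda$ is legal. The legal plans can be enumerated in time $2^{O(n/4^r)}$.
\end{lemma}

\begin{proof}
We first show that every component $Q$ of $H[S_j]$ meets $A_j\cup B_j$. If $Q$ is a component of $G[S_j]$, then its root is in $B_j$. Otherwise, some vertex $u\in Q$ has a neighbor $v\in S_j$ in $G$ such that $uv$ is not an edge of $H$. Both lists contain $j$. So $\Lambda(u)$ contains no other nonzero label, and $u\in A_j$.

Suppose that $j$ is not crowded. By the previous paragraph, each vertex of $Y_j$ has finite distance from $U_j\cap S_j$ in $H[S_j]$. This distance exceeds $D$, so the ball of radius $D/2$ around the vertex has more than $D/2$ vertices. These balls are disjoint, and hence $|Y_j|\le2|S_j|/D$. There are at most $2K/D$ crowded labels, and by~\eqref{e-class} they contribute at most $6n/D$ vertices. Thus $\sum_j|Y_j|\le8n/D$.

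The bounds on the $t_{a,j}$ follow from~\eqref{e-class} and the size of a cell. Next,
\[
\textstyle\sum_ac_{a,j}\le|Z_j|+2D|S_j|\le(7D+3)n/K\le10Dn/K .
\]
A vertex lies in at most three of the sets $Z_j$. Each of its neighbors in $H$ puts it in at most one further set $R_j^d$. Hence $\sum_jc_{a,j}\le(3+2D)|V_a|$, which proves~\eqref{e-legala}.

There are at most $(n+1)^K$ choices for the intervals, $(KD)^{8n/D}$ for the sets $Y_j$, and $n^{O(MK)}$ for the numbers. Their product is $2^{O(n/4^r)}$.
\end{proof}

\subsection*{The network of a plan}

Fix a legal plan. Together with $\Lambda$, it determines the sets $U_j$ and $Z_j$. We build a network $\cN$ with one node for each cell and one \emph{checker} for each light label.

A \emph{state} of a vertex is a pair $(j,d)\in\{0,\dots,2K\}\times\{0,\dots,D\}$, where $d=0$ unless $j$ is light. States are encoded with $b=O(4^r)$ bits. For each edge of $H$ between different cells, we join the two cells by $2b$ wires that carry the states of its ends. We join cell $a$ to checker $j$ by $\lceil\log\binom{c_{a,j}}{t_{a,j}}\rceil$ wires. They carry the lexicographic index of a string among all strings of length $c_{a,j}$ with $t_{a,j}$ ones. Tables vanish on unused codes.

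The table of cell $a$ is a sum over assignments of states to the vertices of $V_a$. An assignment is included if the following conditions hold.
\begin{enumerate}[(C1)]
\item The wires report these states correctly, and report consistent states for the neighbors in $H$ outside $V_a$.
\item The labels respect $\Lambda$ on $V_a$, and no edge of $H$ meeting $V_a$ joins different nonzero labels.
\item Write $S_j^d$ for the set of vertices in state $(j,d)$. For every light $j$, we have $S_j^d\cap V_a\subseteq R_j^d$ for all $d$, and $\sigma_{a,j}$ is the string carried to checker $j$.
\end{enumerate}
An included assignment adds $\prod_ix_i^{w(S_{K+i}\cap V_a)}$ to the entry. Condition (C3) is local. By~\eqref{e-cand}, the set $R_j^d\cap V_a$ depends only on the plan and on the states of the neighbors of $V_a$ in $H$, which the cell knows.

Checker $j$ decodes its $M$ strings layer by layer. It knows $R_j^0=Z_j$. Given $R_j^d$, it reads the next $|R_j^d\cap V_a|$ bits of string $a$, for each $a$. This yields $S_j^d$, and hence $R_j^{d+1}$. The entry is $0$ if some string is too short or is not used up. Otherwise, the checker puts $S=\bigcup_dS_j^d$ and tests the following conditions, in which $s_i=\sum_at_{a,i}$.
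\begin{enumerate}[(K1)]
\item Every component of $G[S]$ is small and has its root in $B_j$.
\item For every $v\in B_j$, the sum of $s_1+\dots+s_{j-1}$ and the orders of the components of $G[S]$ with root smaller than $v$ lies in the interval $[(j-1)(n+1)/K,\ j(n+1)/K)$.
\item We have $Y_j=Y_j(S)$, and each $S_j^d$ is the set of vertices at distance exactly $d$ from $Z_j\cap S$ in $H[S]$.
\end{enumerate}
The entry is $\prod_{C\in\cc(G[S])}(F(C)-p_{w(C)}(x))$ if all tests succeed, and $0$ otherwise.

\begin{lemma}\label{l-value}
The value of $\cN$ is the sum of the contributions of the admissible labelings that respect $\Lambda$ and have the given plan.
\end{lemma}

\begin{proof}
Expand the table of each cell as a sum. By (C1) and (C3), a term that passes all tests corresponds to an assignment of states to $V$, and this assignment determines every wire. By (C2), its labeling $\varphi$ respects $\Lambda$ and is proper. By (C3) and induction on $d$, checker $j$ decodes exactly the set of vertices in state $(j,d)$. In particular, its set $S$ is $S_j$, and $s_j=|S_j|$.

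Since all checkers verify (K1), the sum in (K2) equals $m(v)$. So the intervals of the plan are those of~\eqref{e-int}, and $\varphi$ is admissible. By (K3), the sets $Y_j$ and the layers are the ones defined by $\varphi$. By (C3), so are the numbers $c_{a,j}$ and $t_{a,j}$. Thus $\varphi$ has the given plan and determines all the states. The term equals~\eqref{e-contr}.

Conversely, an admissible labeling that respects $\Lambda$ and has this plan passes all tests when its layers are used as states.
\end{proof}

\begin{lemma}\label{l-eval}
The network $\cN$ can be constructed and evaluated in time $2^{O(r\rho^rn)}$.
\end{lemma}

\begin{proof}
Each cell has at most
\[
B_{\rm cell}=4bD\lceil n/M\rceil=O(64^rn/M)
\]
wires to other cells. By~\eqref{e-binom} and~\eqref{e-legala}, it has at most
\[
E_{\rm cell}=\lceil n/M\rceil\log(5eD)+K=O(rn/M)
\]
wires to checkers. By~\eqref{e-binom} and~\eqref{e-legalj}, each checker has at most $(3n/K)\log(10eD/3)+M=O(rn/K)$ wires. So all tables can be computed by enumeration within the time bound. Their entries have length $2^{O(n^{1-\delta})}$.

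In the first stage, we apply Lemma~\ref{l-shrink} to the $M=K^{4^{82r}}$ cells, with $q=K$ and with $82r$ rounds. The hypothesis $B_{\rm cell}\ge M^2$ holds because $M\le n^{1/10}$. Since $64\rho^{82}<1$, each of the $K$ merged nodes has $O(n/K)$ internal wires. It also has at most $ME_{\rm cell}/K=O(rn/K)$ wires to checkers. We obtain $n^{O(M)}$ networks in time $n^{O(M)}2^{O(rn/K+n^{1-\delta})}$. Each has $2K$ nodes, and every node has $O(rn/K)$ wires.

In the second stage, we apply Lemma~\ref{l-shrink} to all $2K=(2^{15})^{4^r}$ nodes of each of these networks. We use $q=2^{15}$, $r$ rounds, $E=0$, and $B=\Theta(rn/K)\ge(2K)^2$. In time $2^{O(r\rho^rn)}$, this produces $n^{O(K)}$ networks with $O(r\rho^rn)$ wires in total. We evaluate each of them by trying all assignments. Throughout, the numbers have length $2^{O(n^{1-\delta})}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
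For each grid point $x$, add up the values of the networks of all list assignments from Lemma~\ref{l-sparse} and all legal plans. By Lemmas~\ref{l-sparse}, \ref{l-plan} and~\ref{l-value}, every admissible labeling is counted exactly once, so the sum is $P(x)$. Lemma~\ref{l-interpolate} then gives $Z$.

There are $2^{O(Kn^{1-\delta})}$ grid points and $2^{O(n/4^r)}$ networks for each of them. By Lemma~\ref{l-eval}, the total time is $2^{O(r\rho^rn)}$. The theorem follows from~\eqref{e-rate}.
\end{proof}

\section{Vertex Integrity and Related Measures}\label{s-app}

We now choose $F$ so that the digits of $Z$ count the deletion sets of interest.

\begin{theorem}\label{t-weighted}
For every fixed $\delta>0$, wCOC and wVI can be solved deterministically in time $2^{O(n/(\log n)^{1/2500})}$ on $n$-vertex graphs with weights at most $2^{n^{1-\delta}}$.
\end{theorem}

\begin{proof}
Given $\ell$, put $F(C)=2^{(n+1)w(C)}$ if $w(C)\le\ell$, and $F(C)=0$ otherwise. To obtain positive weights, let $w'(v)=(n+1)w(v)+1$. Then $w(C)=\lfloor w'(C)/(n+1)\rfloor$, so $F(C)$ is a function of $w'(C)$. Apply Theorem~\ref{t-main} with the weights $w'$.

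There are only $2^n$ sets $X$, so no carries occur when $Z$ is written in base $2^{n+1}$. Digit $w(V)-k$ therefore counts the sets $X$ of weight exactly $k$ that leave no component heavier than $\ell$. This solves wCOC for all $k$ at once. Repeating the computation for $\ell=0,\dots,w(V)$ solves wVI.
\end{proof}

Some restriction on the weights is to be expected. On complete graphs, wCOC contains \textsc{Partition} with $n$ numbers~\cite{DDH}, for which no $2^{o(n)}$-time algorithm is known.

The \emph{type} of a set $X$ is the multiset of the orders of the components of $G-X$. It determines $|X|$. A type is a partition of an integer that is at most $n$, so there are $2^{O(\sqrt n)}$ possible types.

\begin{theorem}\label{t-types}
Given an $n$-vertex graph, the number of vertex sets of each type can be computed deterministically in time $2^{O(n/(\log n)^{1/2500})}$.
\end{theorem}

\begin{proof}
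We encode types additively. Let $m=\lceil\sqrt n\rceil$, and let $\pi$ be a prime with $n<\pi\le2n$. For $1\le s\le n$, define a vector with $2m$ coordinates as follows. If $s\le m$, it is the $s$th unit vector. If $s>m$, its first $m$ coordinates are $0$, and its last $m$ coordinates are $s,s^2,\dots,s^m$ reduced modulo $\pi$. Let $e(s)$ be the integer that has these digits in base $2n^2+1$. Then $e(s)=2^{O(\sqrt n\log n)}$.

The sum of $e(s)$ over the elements of a type involves no carries, and it determines the type. Indeed, its first $m$ digits give the multiplicities of $1,\dots,m$. There are fewer than $m$ larger elements, and the other digits give their first $m$ power sums modulo $\pi$. Since $m<\pi$, Newton's identities determine these elements modulo $\pi$, and hence as integers.

Apply Theorem~\ref{t-main} with unit weights, $\delta=1/3$, and $F(C)=2^{(n+1)e(|C|)}$. In base $2^{n+1}$, the digit of $Z$ in position $\sum_{s\in\mu}e(s)$ is the number of sets of type $\mu$.
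\end{proof}

Every measure in Table~\ref{tab} is obtained by scanning the types that occur. No monotonicity is needed, so the same applies to measures involving the smallest component or the differences between component orders. The counts also give the subgraph component polynomial~\cite{TAM}, and in particular the number of connected induced subgraphs of each order.

\section{Concluding Remarks}

Our algorithms are subexponential in the number of vertices. They do not answer the question of Drange, Dregi and van 't Hof~\cite{DDH} whether vertex integrity can be decided in time $c^pn^{O(1)}$. Theorem~\ref{t-weighted} gives such a bound when $n=O(p(\log p)^{1/2500})$, whereas the kernel of Casel et al.~\cite{Casel} may have quadratically many vertices.

It would be interesting to raise the exponent $1/2500$ to $1/2$, and to achieve subexponential time in polynomial space. Our sparsification relies on the absence of edges between different components. Can edge integrity be computed in time $2^{o(n)}$ on dense graphs?

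\end{document}
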